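\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\setenumerate{label=(\arabic*)}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\scrf}{\mathscr{F}}
\newcommand{\scrg}{\mathscr{G}}
\newcommand{\scrk}{\mathscr{K}}
\newcommand{\hur}{\mathsf{h}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Shrinking wedges of cubes and Serre fibrations without local sections}
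\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shchepin conjectured that a Serre fibration over a locally path-connected metric space is locally trivial whenever all of its fibers are homeomorphic to one manifold of dimension at most four. We disprove this conjecture. For every closed manifold $M$ of dimension $n\geq 4$, we construct a Serre fibration of Peano continua (or of finite unions of them, if $M$ is disconnected) over the Hilbert cube, with every fiber homeomorphic to $M$, that has no section over any non-empty open set. Local sections are known to exist when $n\leq 3$, so the range of dimensions is sharp. The obstruction is supported on a shrinking wedge of cubes of increasing dimension. It comes from realizing an iterated Whitehead product by commuting diffeomorphisms of $\bbr^4$ with arbitrarily small supports.
\end{abstract}

\tableofcontents

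\section{Introduction}

In 1933, Whitney proved that one can mark a point continuously on each member of a regular family of arcs \cite{Whitney}. The corresponding problem for families of manifolds is well understood when the parameter space is finite dimensional. The theorem of Dyer and Hamstrom \cite{DH}, combined with the local contractibility of homeomorphism groups \cite{Cernavskii,EK}, shows that a completely regular family of compact manifolds over such a space is a fiber bundle. Chapman and Ferry \cite{CF} obtained a version for fibrations with fibers of dimension at least five. Much less is known over an infinite dimensional base. The following conjecture is recorded in \cite{BCS2}.

\medskip
\noindent\textbf{Shchepin's Conjecture.} \textit{A Serre fibration over a locally path-connected metric space is locally trivial if all of its fibers are homeomorphic to a fixed manifold of dimension $n\leq 4$.}
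\medskip

The case $n=1$ is known \cite{RSS}. The bound on $n$ reflects an observation of Shchepin: the statement in dimension $n$ implies that cell-like maps on $n$-manifolds do not raise dimension (see \cite{DS,BCS2}). That conclusion fails for $n\geq 5$, by work of Dranishnikov \cite{Dranishnikov} and Dydak--Walsh \cite{DW}. In the positive direction, Brodsky, Chigogidze, and Shchepin extended Whitney's theorem to dimensions two and three \cite{BCS2,BCS3}. They proved that a Serre fibration of locally connected compacta has local sections if the base is an ANR and the fibers are homeomorphic to a fixed compact $2$- or $3$-manifold. To our knowledge, the existence of local sections has been undecided in every dimension $n\geq 4$.

Our main result settles the question of local sections and disproves the conjecture. Let $Q$ denote the Hilbert cube.

\begin{theorem}\label{mainthm}
Let $M$ be a non-empty compact topological $n$-manifold, where either $n\geq 5$, or $n=4$ and $\partial M=\emptyset$. There is a locally path-connected compactum $E$ and a Serre fibration $p:E\to Q$ such that
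\begin{enumerate}
\item $p$ is completely regular and all of its fibers are homeomorphic to $M$,
\item the pullback of $p$ to any finite dimensional compactum is a trivial bundle,
\item $p$ has no section over any non-empty open subset of $Q$.
\end{enumerate}
\end{theorem}

Combining Theorem \ref{mainthm} with \cite{RSS,BCS2,BCS3}, we obtain the following.

\begin{corollary}\label{maincor}
Shchepin's Conjecture is false for $n=4$, even with base $Q$ and fiber $S^4$. Moreover, for a closed $n$-manifold $M$ with $n\geq 1$, the following are equivalent:
\begin{enumerate}
\item every Serre fibration of locally connected compacta with an ANR base and with all fibers homeomorphic to $M$ has local sections,
\item $n\leq 3$.
\end{enumerate}
\end{corollary}

The last step of our proof resembles the sequential method of Brazas \cite{Brazas}. In that method, a local question is tested on a sequence of maps converging to a point, and one asks whether the relevant homotopies can be chosen to converge as well. The sequence is then assembled on a shrinking wedge, and continuity is checked in the finite stages of an inverse limit. In \cite{Brazas}, convergent homotopies are produced by an induction over the faces of Whitney cubes, which terminates because the domains have a fixed dimension. We use convergent sequences of maps and shrinking wedges as in \cite{Brazas}, with domains of unbounded dimension. The proof has three ingredients.
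\begin{enumerate}
\item We replace a circle in $\bbr^4$ by two circles and a diffeomorphism. At the cost of one parameter, the meridian of the old circle becomes a Whitehead product of the two new meridians.
\item We iterate this replacement, moving the circles a short distance at each stage. This produces finite dimensional families of maps that are pointwise very close to homeomorphisms, but for which no point has a continuously varying approximate preimage.
\item We place a sequence of these families on a shrinking wedge of cubes. An infinite composition of shrinking corrections shows that the fibers of the resulting inverse limit are still manifolds.
\end{enumerate}
The replacement in (1) is an analogue of Bing doubling \cite{Bing}. The diffeomorphisms involved are closely related to the barbell diffeomorphisms of Budney--Gabai \cite{BG}, and the way we link them together is modeled on Watanabe's clasper surgery \cite{Watanabe}. The inverse limit argument in (3) is a variant of Brown's approximation theorem \cite{Brown}. We prove directly everything we need about these constructions, and we do not use dimension-raising cell-like maps.

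Section \ref{sectionprelim} contains the preliminaries. Sections \ref{sectiondoubling}, \ref{sectionfactorization}, and \ref{sectionfibration} carry out the three steps in order. We do not decide Shchepin's Conjecture for $n=2$ or $n=3$.

\section{Completely regular maps and links in four-space}\label{sectionprelim}

A \textit{compactum} is a compact metric space. We write $S^1=\bbr/\bbz$ and $\bbt^N=\bbr^N/\bbz^N$, and $B(a,r)$ denotes an open ball. A self-map is \textit{supported in} a set if it is the identity outside of that set. Homology and cohomology have rational coefficients. As in \cite{Brazas}, a sequence of maps \textit{converges to a point} $y$ if each neighborhood of $y$ contains the images of all but finitely many of the maps.

\subsection{Completely regular maps}

\begin{definition}
A surjective map $p:E\to X$ of compacta is \textit{completely regular} if, for every $b\in X$ and $\epsilon>0$, there is a neighborhood $U$ of $b$ such that for every $b'\in U$ some homeomorphism $p^{-1}(b)\to p^{-1}(b')$ moves each point less than $\epsilon$.
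\end{definition}

A pullback of a completely regular map is completely regular. Since the homeomorphism group of a compact manifold is locally contractible \cite{Cernavskii,EK}, the Dyer--Hamstrom theorem takes the following form.

\begin{theorem}\cite{DH}\label{dhtheorem}
Let $p:E\to X$ be a completely regular map of compacta whose fibers are homeomorphic to a fixed compact manifold. If $X$ is finite dimensional, then $p$ is a locally trivial bundle.
\end{theorem}

The next proposition shows that sequences of maps on domains of a fixed dimension cannot distinguish our fibration from a product. In the terminology of \cite{Brazas}, Part (2) gives that $E$ is $k$-tame for every $k$.

\begin{proposition}\label{tameprop}
Let $p:E\to Q$ be a completely regular map whose fibers are homeomorphic to a compact manifold $M$.
\begin{enumerate}
\item The pullback of $p$ to any finite dimensional compactum is trivial. In particular, $p$ is a Serre fibration.
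\item Fix $k\geq 0$. If a sequence of maps $S^k\to E$ converges to $y$, then a tail of the sequence extends to a sequence of maps $D^{k+1}\to E$ converging to $y$. In particular, $E$ is locally path connected.
\end{enumerate}
\end{proposition}

\begin{proof}
A map from a finite dimensional compactum to $Q$ extends over the cone. The pullback to the cone is a bundle by Theorem \ref{dhtheorem}, and it is trivial since the cone is contractible. Applying this to cubes gives the Serre lifting property.

For (2), use the convexity of $Q$ to extend the projections of the given maps to maps $D^{k+1}\to Q$ converging to $p(y)$. Together, these define a map to $Q$ from the one-point compactification of $\bbn\times D^{k+1}$, which is finite dimensional. Trivialize the pullback of $p$. The given maps now correspond to a sequence of maps $S^k\to M$ converging to a point. Since $M$ is a manifold, a tail of this sequence extends to maps $D^{k+1}\to M$ converging to the same point. These give the required extensions. The case $k=0$ gives local path connectedness.
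\end{proof}

\subsection{Link complements and loop space homology}

All circles and arcs in $\bbr^4$ will be smoothly embedded. We use the standard fact that homotopic embeddings of a closed $1$-manifold in the interior of a smooth $4$-manifold are ambiently isotopic. In particular, any $m$ disjoint circles in $\bbr^4$ form a trivial link. Their complement $C$ is homotopy equivalent to a wedge of $m$ two-spheres and $m$ three-spheres, where the two-spheres represent the meridians $\mu_1,\dots,\mu_m\in\pi_2(C)$.

Let $\hur:\pi_d(C)\to H_{d-1}(\Omega C)$ send a class to the Hurewicz image of its adjoint, and set $x_j=\hur(\mu_j)$. By the Bott--Samelson theorem, the words in $x_1,\dots,x_m$ are linearly independent in the Pontryagin algebra $H_*(\Omega C)$. By Samelson's formula,
\[\hur([\mu_i,\mu_j])=\pm(x_ix_j+x_jx_i).\]
We refer to \cite{Whitehead} for both facts. Call an element of $H_m(\Omega C)$ \textit{multilinear} if it is a linear combination of words in which each of $x_1,\dots,x_m$ occurs exactly once. This notion does not depend on the order or the orientations of the meridians.

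Set $A_N=(\bbt^N\times S^1)/(\bbt^N\times\{\ast\})$. A map $\omega:\bbt^N\times S^2\to C$ that sends $\bbt^N\times\{\ast\}$ to the basepoint factors through the reduced suspension $\Sigma A_N$. It therefore has an adjoint $\omega^{\flat}:A_N\to\Omega C$.

\begin{definition}\label{detecteddef}
Let $C$ be the complement of $N+1$ circles. We say that $\omega$ is \textit{detected} if $\omega^{\flat}_{*}$ vanishes on $\wt{H}_i(A_N)$ for $i\leq N$ and sends a generator of $H_{N+1}(A_N)\cong\bbq$ to a non-zero multilinear element.
\end{definition}

A detected map remains essential after precomposition with any map that is non-zero on top homology.

\begin{lemma}\label{detectionlemma}
Suppose $\omega:\bbt^N\times S^2\to C$ is detected and $q:W\to\bbt^N\times S^2$ is a map that is non-zero on $H_{N+2}$. Then $\omega\circ q$ is not null-homotopic.
\end{lemma}

\begin{proof}
Write $A=A_N$ and $d=N+2$. Let $\scrf\to\Sigma A$ be the pullback of the path fibration of $C$ along the map induced by $\omega$. The quotient map $\bbt^N\times S^2\to\Sigma A$ is an isomorphism on $H_d$. If $\omega\circ q$ were null-homotopic, then the composition $W\to\Sigma A$ would lift to $\scrf$. Hence, it suffices to show that $H_d(\scrf)\to H_d(\Sigma A)$ is zero.

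The fibration becomes trivial over the cone on $A$, with clutching map $(a,\gamma)\mapsto\gamma\cdot\omega^{\flat}(a)$. This gives the Wang exact sequence
\[H_d(\scrf)\longrightarrow\bigoplus_{i+j=d-1}\wt{H}_i(A)\otimes H_j(\Omega C)\stackrel{\partial}{\longrightarrow}H_{d-1}(\Omega C),\]
where $\partial(a\otimes\gamma)=\pm\gamma\cdot\omega^{\flat}_{*}(a)$. The component of the first map in the summand $j=0$ is the map $H_d(\scrf)\to H_d(\Sigma A)$. Since $\omega$ is detected, $\partial$ is injective on this summand and vanishes on all of the others. By exactness, this component is zero.
\end{proof}

\section{Doubling a circle}\label{sectiondoubling}

\subsection{A loop of disks}

We begin in $\bbr^3$. Let $e=(0,0,1)$ and
\[P=\ov{B(0,4)}\setminus\big(B(e,1/4)\cup B(-e,1/4)\big).\]
Then $P\simeq S^2\vee S^2$. Let $\iota_+,\iota_-\in\pi_2(P)$ be the classes of the boundary spheres around $e$ and $-e$.

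Let $\rho_t$, $t\in S^1$, be the rotation about the axis $\bbr e$ through the angle $4\pi t$. This loop is null-homotopic in $SO(3)$. Hence, there is a smooth map $R:\bbr\times S^1\to SO(3)$ such that $R(a,t)=\rho_t$ for $a\leq 1/2$, $R(a,t)=1$ for $a\geq 1$, and $R(a,0)=1$ for all $a$. For $b\in\bbr e$ and $r>0$, define
\[\Lambda^{b,r}_t(x)=b+R(|x-b|/r,t)(x-b).\]
This diffeomorphism agrees with $\rho_t$ on $B(b,r/2)$ and is supported in $B(b,r)$. Consequently,
\[\Theta_t=\Lambda^{0,4}_t\circ(\Lambda^{e,1/2}_t)^{-1}\circ(\Lambda^{-e,1/2}_t)^{-1}\]
is a loop of diffeomorphisms of $\bbr^3$ that are supported in $P$ and fix $\partial P$, with $\Theta_0=\id$.

Let $\Delta=P\cap\{x_3=0\}$ be the equatorial disk. The restrictions $\Theta_t|_{\Delta}$ form a loop in the space of maps $\Delta\to P$ that extend the inclusion of $\partial\Delta$. The fundamental group of this space is naturally isomorphic to $\pi_3(P)$. Let $\tau\in\pi_3(P)$ be the class of the loop.

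\begin{lemma}\label{disklemma}
There is an integer $k\neq 0$ such that $\tau=k[\iota_+,\iota_-]$.
\end{lemma}

\begin{proof}
In $P\cup B(-e,1/4)$, the disk $\Delta$ is homotopic rel.\ $\partial\Delta$ to the lower hemisphere of $\partial B(0,4)$, which every $\Theta_t$ fixes. Applying $\Theta_t$ to this homotopy shows that $\tau$ vanishes in $P\cup B(-e,1/4)$. Similarly, $\tau$ vanishes in $P\cup B(e,1/4)$. The kernel of $\pi_3(S^2\vee S^2)\to\pi_3(S^2)\oplus\pi_3(S^2)$ is generated by the Whitehead product, so $\tau=k[\iota_+,\iota_-]$ for some $k$.

Suppose that $\tau=0$. Let $U=P\cap\{x_3\geq 0\}$. Rays from $e$ identify $U$ with $S^2\times[0,1]$, and the segment $L=\{re\mid 5/4\leq r\leq 4\}$ is one of the interval fibers. By homotopy extension, the loop $\Theta_t|_U$ is homotopic to a loop of maps $\Psi_t:U\to P$ that all restrict to the inclusion on $\partial U$. We may take this homotopy to be constant on the closure of $\partial U\setminus\Delta$, which contains the endpoints of $L$. The double of $U$ is $S^1\times S^2$. Using $\Psi_t$ on one half of the double and the inclusion on the other, we obtain a map
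\[\Gamma:S^1\times S^1\times S^2\to P.\]

Let $\alpha_{\pm}\in H^2(P)$ be the basis dual to $\iota_{\pm}$. On the factor $S^2$, the class $\Gamma^*\alpha_+$ evaluates to $\pm1$ and the class $\Gamma^*\alpha_-$ evaluates to $0$. The value of $\Gamma^*\alpha_-$ on the factor $S^1\times S^1$ is the number of times that the track $\Theta_t(L)$ wraps around $-e$.

The part of $L$ with $r\leq 2$ stays in the half-space $x_3>0$ and contributes nothing to this number. For $2\leq r\leq 4$, we have $\Theta_t(re)=rR(r/4,t)e$. Thus, up to sign, the number is the degree of
\[[1/2,1]\times[0,1]\to S^2,\qquad (a,t)\mapsto R(a,t)e,\]
a map that sends the boundary of the rectangle to $e$. The boundary homomorphism $\pi_2(S^2)\to\pi_1(SO(2))$ of the fibration $SO(3)\to S^2$ carries the class of this map to $\pm[\rho]$, which is non-zero. Hence, the degree is non-zero.

It follows that $\Gamma^*\alpha_+\cup\Gamma^*\alpha_-\neq 0$. This contradicts $H^4(P)=0$.
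\end{proof}

\subsection{The doubling lemma}

\begin{definition}
A subset of $\bbr^4$ is \textit{thin} if it is a compact smooth $4$-dimensional submanifold that has a handle decomposition with handles of index at most $2$.
\end{definition}

\begin{remark}\label{thinremark}
Given a thin set $V$ and finitely many arcs, some diffeomorphism supported in an arbitrarily small neighborhood of $V$ carries $V$ off the arcs. Indeed, general position moves the $2$-dimensional core of $V$ off the arcs, and $V$ can be compressed into any neighborhood of its core.
\end{remark}

We will need to record the effect of a loop of maps on loop space homology. Let $F_t:C\to C'$, $t\in S^1$, be a loop of based maps. Define $\Phi:S^1\times\Omega C\to\Omega C'$ by $\Phi(t,\gamma)=F_t\circ\gamma$, and set
\[\phi(a)=\Phi_*([\mathrm{pt}]\times a),\qquad \theta(a)=\Phi_*([S^1]\times a).\]
Since $\Phi(t,-)$ respects concatenation for each $t$, the map $\phi$ is an algebra homomorphism and
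\begin{equation}\label{derivation}
\theta(ab)=\theta(a)\phi(b)+(-1)^{|a|}\phi(a)\theta(b).
\end{equation}

\begin{lemma}[Doubling]\label{doublinglemma}
Let $c_1,\dots,c_m$ be disjoint circles in $\bbr^4$ that miss a basepoint $\ast$, and let $O$ be a neighborhood of $c_m$. There exist
\begin{itemize}
\item a closed tubular neighborhood $T\subseteq O$ of $c_m$ that misses $\ast$ and the other circles,
\item disjoint circles $c_m',c_{m+1}'$ in the interior of $T$, both null-homotopic in $T$,
\item a thin set $V$ in the interior of $T$ that misses $c_m'\cup c_{m+1}'$,
\item a compactly supported smooth isotopy $F_t$, $0\leq t\leq 1$, of $\bbr^4$ with $F_0=\id$,
\end{itemize}
such that the following hold.
\begin{enumerate}
\item The isotopy fixes $\ast$ and a neighborhood of $c_1\cup\dots\cup c_{m-1}\cup c_m'\cup c_{m+1}'$.
\item $F_1$ is supported in $V$.
\item Let $C$ be the complement of $c_1\cup\dots\cup c_{m-1}\cup T$ and let $C'$ be the complement of the link in (1). For the loop $F_t|_C:C\to C'$, there is an integer $k\neq 0$ such that
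\[\phi(x_j)=x_j,\quad\theta(x_j)=0\qquad(j<m),\]
\[\phi(x_m)=0,\quad\theta(x_m)=k(x_mx_{m+1}+x_{m+1}x_m).\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a model in $\bbr^4=\bbr\times\bbr^3$, using coordinates $(u,x)$. Choose a smooth function $\lambda:\bbr\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside of $(-2,2)$. Define
\[F_t(u,x)=(u,\Theta_{t\lambda(u)}(x)).\]
This isotopy is supported in $[-2,2]\times P$. Since $\Theta_0=\Theta_1=\id$, the map $F_1$ is supported in $([-2,-1]\cup[1,2])\times P$. Let $V$ be a slight smooth enlargement of this last set. Each of its two components consists of a $0$-handle and two $2$-handles, so $V$ is thin.

Choose circles $c_{\pm}$ in the half-planes $\bbr\times\{\pm re\mid r>0\}$ that meet $[-2,2]\times\ov{B(0,4)}$ exactly in the segments $[-2,2]\times\{\pm e\}$. These circles miss $V$, and the isotopy fixes a neighborhood of them. The spheres $\iota_{\pm}$ in $\{0\}\times P$ are their meridians.

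Let $\Pi$ be the plane $\{u=x_3=0\}$. The complement of $\Pi$ is an open tubular neighborhood $S^1\times\bbr^3$ of the unit circle $c_0$ in the $(u,x_3)$-plane. It contains $V\cup c_+\cup c_-$. Hence, we may choose a closed tubular neighborhood $T_0=S^1\times D^3$ of $c_0$ inside it that contains $V\cup c_+\cup c_-$ in its interior. The circles $c_{\pm}$ lie in the half-spaces $\pm x_3>0$, so they are null-homotopic in $T_0$.

Let $D_0$ be a closed round ball about the origin whose interior contains $T_0$ and $[-2,2]\times P$. Let $\mu$ be the boundary of the $3$-ball $D_0\cap\{u\leq 0,\ x_3=0\}$. The sphere $\mu$ lies in $\Pi\cup\partial D_0$ and so misses $T_0$. The $3$-ball meets $c_0$ transversely in one point and misses $c_+\cup c_-$. Therefore, $\mu$ represents a meridian of $c_0$ and is null-homotopic in $D_0\setminus(c_+\cup c_-)$. The isotopy moves only the disk $\{0\}\times\Delta$ of $\mu$, and it moves this disk by $\Theta_t$.

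We now transplant the model. Since $c_1,\dots,c_m$ form a trivial link, there is a smooth ball $D_1$ that contains $c_m$ in its interior and misses $\ast$ and the other circles. Choose a diffeomorphism $D_0\to D_1$ that carries $c_0$ to $c_m$. After shrinking the tubular neighborhood, we may assume that it carries $T_0$ onto a set $T\subseteq O$. Transport $V$, $c_{\pm}$, $\mu$, and $F_t$ by this diffeomorphism, and extend $F_t$ by the identity. This gives (1) and (2). Since $F_1$ is the identity outside of $T$, the restrictions $F_t|_C$ do form a loop.

For $j<m$, the meridian $\mu_j$ has a based representative that misses $D_1$. This gives the first two formulas in (3). Represent $\mu_m$ by the sphere $\mu$, joined to $\ast$ by a path outside of the interior of $D_1$. It is null-homotopic in $C'$, so $\phi(x_m)=0$. The maps $F_t\circ\mu_m$ therefore form a loop in the identity component of $\Omega^2C'$. The class of this loop in $\pi_1(\Omega^2C')=\pi_3(C')$ is, up to sign, the image of $\tau$. Thus $\theta(x_m)$ is $\pm\hur$ of the image of $\tau$. The last formula follows from Lemma \ref{disklemma} and Samelson's formula.
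\end{proof}

\section{Factorization into small diffeomorphisms}\label{sectionfactorization}

\subsection{Systems of commuting diffeomorphisms}

The following definition records what is obtained by applying Lemma \ref{doublinglemma} repeatedly. Let $\mathbf{e}_1,\dots,\mathbf{e}_N$ be the standard basis of $\bbr^N$.

\begin{definition}\label{systemdef}
A \textit{system of length $N$} consists of the following data:
\begin{itemize}
\item a smooth $2$-sphere $S$ with basepoint $\ast$, circles $c_1,\dots,c_{N+1}$, and thin sets $V_1,\dots,V_N$ in $\bbr^4$, all pairwise disjoint,
\item diffeomorphisms $\delta_i$ supported in $V_i$,
\item a continuous family $g(z)$, $z\in\bbr^N$, of diffeomorphisms of $\bbr^4$ supported in a common compact set.
\end{itemize}
We require that
\begin{enumerate}[label=(S\arabic*)]
\item $g(z+\mathbf{e}_i)=g(z)\circ\delta_i$ for all $z$ and $i$,
\item every $g(z)$ fixes $\ast$ and a common neighborhood of the circles,
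\item the map $\omega:\bbt^N\times S\to\bbr^4\setminus\bigcup_jc_j$, $\omega([z],x)=g(z)(x)$, is detected.
\end{enumerate}
\end{definition}

The map $\omega$ is well-defined since each $\delta_i$ fixes $S$. A sphere and a circle with linking number $\pm1$, together with $g=\id$, form a system of length $0$. We may \textit{conjugate} a system by any diffeomorphism $\psi$ of $\bbr^4$: replace each subset by its image under $\psi$ and each diffeomorphism by its conjugate. The result is again a system.

\begin{lemma}\label{extensionlemma}
Given a system of length $N$, one of its circles $c$, and a neighborhood $O$ of $c$, there is a system of length $N+1$ whose subsets differ from the given ones only as follows. For some closed tubular neighborhood $T\subseteq O$ of $c$ that misses all of the other given subsets, $c$ is replaced by two circles that lie in the interior of $T$ and are null-homotopic in $T$, and one new thin set is added in the interior of $T$.
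\end{lemma}

\begin{proof}
Put $m=N+1$ and number the circles so that $c=c_m$. Shrink $O$ so that it misses the other subsets of the system and is fixed pointwise by every $g(z)$. Apply Lemma \ref{doublinglemma} and let $\delta=F_1$. Extend $F_t$ to all $t\in\bbr$ by the rule $F_{t+1}=F_t\circ\delta$, and define
\[g'(t,z)=F_t\circ g(z).\]
Since $\delta$ is supported in $T$ and $g(z)$ fixes $T$ pointwise, these two maps commute. Hence $g'(t+1,z)=g'(t,z)\circ\delta$, and (S1) follows. Condition (S2) holds because the new circles lie in the interior of $T$.

For (S3), note that $\omega$ takes values in the set $C$ of Lemma \ref{doublinglemma}, which is homotopy equivalent to the complement of the old link. The new map $\omega'$ has adjoint $(t,a)\mapsto\Phi(t,\omega^{\flat}(a))$. Identify $\wt{H}_*(A_{N+1})$ with $H_*(S^1)\otimes\wt{H}_*(A_N)$. Then this adjoint induces
\[[\mathrm{pt}]\otimes a\mapsto\phi(\omega^{\flat}_*a),\qquad [S^1]\otimes a\mapsto\theta(\omega^{\flat}_*a).\]
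Both values are zero if $a$ has degree at most $N$. If $a$ generates the top degree, then $w=\omega^{\flat}_*a$ is non-zero and multilinear. Each word of $w$ has the form $vx_mv'$, where $v$ and $v'$ do not involve $x_m$. Thus $\phi(w)=0$, and \eqref{derivation} gives
\[\theta(vx_mv')=\pm k\,v(x_mx_{m+1}+x_{m+1}x_m)v'.\]
Distinct words of $w$ give disjoint pairs of words on the right. Hence, $\theta(w)$ is non-zero and multilinear, and $\omega'$ is detected.
\end{proof}

\subsection{Moving the circles away}

The circle in a system of length $0$ links $S$, so it cannot be far from $S$ when $S$ is small. After a doubling, the new circles no longer link $S$. We now use this freedom to move the circles away while keeping every $V_i$ small.

\begin{proposition}\label{smallprop}
For every $0<\eta<1/8$, there is a system such that
\begin{enumerate}
\item $S\subseteq B(0,\eta)$ and $\diam(V_i)<\eta$ for all $i$,
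\item the circles miss $B(0,1)$,
\item some half-space $H=\{x_1\leq-a\}$ with $0<a<\eta$ contains $\ast$ and misses the circles and the sets $V_i$,
\item each $V_i$ lies in $B(0,3)$ and each $g(z)$ is supported in $B(0,4)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first work at a larger scale. Let $a_j=(j,0,0,0)$ and $\ast=(-3,0,0,0)$. Let $S$ be the round $2$-sphere in the hyperplane $x_4=0$ that has the segment from $\ast$ to $0$ as a diameter. We show by induction on $K\geq 0$ that there is a system with sphere $S$ such that
\begin{enumerate}[label=(\roman*)]
\item each circle lies in $B(a_K,2)$ and meets $B(a_K,1/2)$,
\item each $V_i$ lies in $B(a_j,2)$ for some $0\leq j<K$.
\end{enumerate}
For $K=0$, take the circle of radius $1/4$ about the origin in the $(x_1,x_4)$-plane. It links $S$ once.

Suppose we have such a system for $K$. Apply Lemma \ref{extensionlemma} to each of its circles in turn, with $T\subseteq B(a_K,2)$. The interior of $T$ meets $B(a_K,1/2)$ and the two new circles are null-homotopic in $T$. Thus, after conjugating by a diffeomorphism supported in $T$, we may assume that both new circles lie in $B(a_K,1/2)$. This conjugation keeps the new thin set in $T$ and does not move the other subsets. When all of the old circles have been replaced, (ii) holds for $K+1$ and every circle lies in $B(a_K,1/2)\subseteq B(a_{K+1},2)$.

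Choose a point on each circle. Join these points to $B(a_{K+1},1/2)$ by disjoint arcs in $B(a_{K+1},2)\setminus S$. By Remark \ref{thinremark}, we may conjugate so that every $V_i$ misses the arcs. We do this with diffeomorphisms supported so close to the sets $V_i$ that $S$ and the circles are fixed and (ii) is preserved.

Now choose a diffeomorphism that carries the initial point of each arc to its terminal point and is supported in a small neighborhood of the arcs. Take this neighborhood to lie in $B(a_{K+1},2)$ and to miss $S$ and all of the $V_i$. Conjugating by this diffeomorphism gives (i) for $K+1$ and completes the induction.

Choose $K>8/\eta$ and conjugate the system by the dilation with ratio $2/K$. Then (1), (2), and (3) hold, with $a=6/K$, and all subsets of the system lie in $B(0,3)$. Finally, conjugate by a radial diffeomorphism that fixes $B(0,3)$ and carries the common support of the maps $g(z)$ into $B(0,4)$. This gives (4).
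\end{proof}

\subsection{Families without approximate inverses}

Let $D=\ov{B(0,1/2)}\subseteq\bbr^4$. The next theorem is the main result of this section.

\begin{theorem}\label{euclideantheorem}
For every $0<\eta<1/8$, there exist $N\in\bbn$, a continuous family of maps $f_{[z]}:\bbr^4\to\bbr^4$, $[z]\in\bbt^N$, and a continuous family of homeomorphisms $g(z)$, $z\in\bbr^N$, all supported in $B(0,4)$, such that
\begin{enumerate}
\item $|f_{[z]}(x)-g(z)^{-1}(x)|\leq\eta$ for all $z$ and $x$,
\item no map $s:\bbt^N\times D\to\bbr^4$ satisfies $|f_{[z]}(s([z],y))-y|\leq 1/8$ for all $z$ and $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the system from Proposition \ref{smallprop} and choose points $v_i\in V_i$. Consider the function that equals $v_i-x$ on $V_i$ and vanishes outside of $B(0,4)$. Extend it to a map from $\bbr^4$ to the closed $\eta$-ball, and add the identity. We obtain a map $\kappa:\bbr^4\to\bbr^4$ that is supported in $B(0,4)$, is constant on each $V_i$, and moves each point at most $\eta$. Since $\kappa\circ\delta_i=\kappa$, Condition (S1) shows that
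\[f_{[z]}=\kappa\circ g(z)^{-1}\]
depends only on $[z]$. Part (1) is clear.

Suppose that $s$ is a map as in (2). For $z\in\bbr^N$, define $\sigma_z(y)=g(z)^{-1}(s([z],y))$. Then
\begin{equation}\label{sigmaequation}
|\sigma_z(y)-y|<1/4\qquad\text{and}\qquad\sigma_{z+\mathbf{e}_i}=\delta_i^{-1}\circ\sigma_z.
\end{equation}
Let $C$ be the complement of the circles. Since $\sigma_z(D)\subseteq B(0,1)$ and $g(z)$ fixes the circles, $s$ takes values in $C$.

We claim that $s$ is null-homotopic in $C$. Since $D$ is contractible, it suffices to consider the restriction to $\bbt^N\times\{y_0\}$, where $y_0=(-1/2,0,0,0)$. By \eqref{sigmaequation}, the point $\sigma_z(y_0)$ lies in the half-space $H$. Every $\delta_i$ fixes $H$ pointwise and $H$ misses the circles. Therefore,
\[([z],t)\mapsto g(z)\big((1-t)\sigma_z(y_0)+t\ast\big)\]
is a well-defined homotopy in $C$ from $s(-,y_0)$ to the constant map at $\ast$. This proves the claim.

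Next, choose an open tubular neighborhood $\nu\subseteq B(0,\eta)$ of $S$ that misses all of the $V_i$. Since each $\delta_i$ fixes $\nu$ pointwise, the following are well-defined:
\[W=\{([z],y)\in\bbt^N\times D\mid\sigma_z(y)\in\nu\},\]
\[q_0:W\to\bbt^N\times\nu,\qquad q_0([z],y)=([z],\sigma_z(y)).\]
By \eqref{sigmaequation}, $W$ is an open subset of the interior of $\bbt^N\times D$. The map $q_0$ is proper because $\bbt^N\times D$ is compact.

We may compute the degree of $q_0$ over a small ball in $\bbt^N$ that we lift to $\bbr^N$. During the straight-line homotopy from $\sigma_z$ to the inclusion of $D$, the image of $\partial D$ stays outside of $B(0,1/4)$, and so it misses $\nu$. Hence, $q_0$ has degree one. By Poincar\'e duality, a proper map of degree one between oriented manifolds, with connected target, is surjective on homology. Composing $q_0$ with the projection $\nu\to S$, we obtain a map $q:W\to\bbt^N\times S$ that is non-zero on $H_{N+2}$.

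On $W$, we have $s([z],y)=g(z)(\sigma_z(y))$ with $\sigma_z(y)\in\nu$. Deforming $\nu$ onto $S$ shows that $s|_W$ is homotopic in $C$ to $\omega\circ q$. By the claim, $\omega\circ q$ is null-homotopic. This contradicts Lemma \ref{detectionlemma}.
\end{proof}

\section{Fibrations over the Hilbert cube}\label{sectionfibration}

Throughout this section, $M$ is a manifold as in Theorem \ref{mainthm}, with a metric $d$ bounded by $1$. We also write $d$ for the uniform metric on self-maps of $M$.

\subsection{Families parameterized by a cube}

First, we transfer Theorem \ref{euclideantheorem} to $M$ and make the parameter space contractible. It is essential that $\epsilon$ does not depend on $\eta$.

\begin{theorem}\label{cubetheorem}
There is an $\epsilon>0$ with the following property. For every $\eta>0$, there exist a finite dimensional cube $J$, a point $o\in J$, a continuous family of surjective maps $f_{\zeta}:M\to M$, $\zeta\in J$, and a compact set $\scrk$ of homeomorphisms of $M$ such that
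\begin{enumerate}
\item $f_o=\id$,
\item each $f_{\zeta}$ is within $\eta$ of an element of $\scrk$,
\item there is no pair consisting of a point $x\in M$ and a map $s:J\to M$ such that $d(f_{\zeta}(s(\zeta)),x)<\epsilon$ for all $\zeta\in J$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the hypothesis on $M$, each point of $M$ is the origin of a chart $\bbr^4\times Y$, where $Y$ is $\bbr^{n-4}$ or a closed half-space in $\bbr^{n-4}$. Fix such a chart and let
\[O=\{(x,v)\in\bbr^4\times Y\mid |x|<1/8,\ |v|<1\}.\]
Choose a compactly supported function $\chi:Y\to[0,1]$ that equals $1$ for $|v|\leq 1$. Let $\beta:[0,\infty)\to[0,1]$ equal $1$ on $[0,1]$, vanish on $[4,\infty)$, and be linear on $[1,4]$. For $y\in D$, define $\ell_y(x)=x-\beta(|x|)y$. Each $\ell_y$ is a $2$-Lipschitz homeomorphism of $\bbr^4$ supported in $B(0,4)$, and $\ell_0=\id$.

Take the families from Theorem \ref{euclideantheorem} for some small $\eta'>0$. For $0<r\leq 1$, set $f_{r,[z]}(x)=rf_{[z]}(x/r)$, and set $f_{0,[z]}=\id$. This extends the family continuously over the cone on $\bbt^N$. Let $Z$ be the product of this cone with $D$. For $\zeta=(r,[z],y)\in Z$, define
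\[f_{\zeta}(x,v)=\big(\ell_{\chi(v)y}(f_{\chi(v)r,[z]}(x)),\ v\big)\]
in the chart, and extend by the identity to $M$. On each slice $\bbr^4\times\{v\}$, this map is compactly supported and hence surjective. It is the identity when $r=0$ and $y=0$, and we take this point as the basepoint of $Z$.

Replacing $f_{[z]}$ by $g(z)^{-1}$, $z\in[0,1]^N$, in these formulas gives a compact set of homeomorphisms of $M$. In the coordinates of the chart, each $f_{\zeta}$ is within $2\eta'$ of one of them. All of the points involved lie in a compact part of the chart that does not depend on $\eta'$. Hence, we may choose $\eta'$ so that each $f_{\zeta}$ is within $\eta$ of one of these homeomorphisms in the metric $d$.

Suppose that $s:Z\to M$ satisfies $f_{\zeta}(s(\zeta))\in O$ for all $\zeta$. Then $s$ takes values in the chart and has the form $(s',v)$ with $|v|<1$, so $\chi(v)=1$. The homeomorphism $\ell_y$ translates $B(y,1/8)$ onto $B(0,1/8)$. Restricting to $r=1$, we find that $f_{[z]}(s'(1,[z],y))\in B(y,1/8)$ for all $z$ and $y$. This contradicts Theorem \ref{euclideantheorem}.

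The sets $O$ do not depend on $\eta$. Cover $M$ by finitely many of them, and choose $\epsilon$ so that each open $\epsilon$-ball lies in a member of this cover. Given $\eta$, form the wedge of the corresponding spaces $Z$. The families above combine to give a family over the wedge that satisfies (1)--(3). The wedge is a compact contractible polyhedron, so it is a retract of a cube $J$. Pull the family back along the retraction.
\end{proof}

\subsection{The inverse limit}

Fix $\epsilon$ as in Theorem \ref{cubetheorem}. We recursively choose numbers $\eta_k>0$, $k\geq 1$, and apply that theorem with $\eta=\eta_k$ to obtain $J_k$, $o_k$, $f^k$, and $\scrk_k$.

Suppose that these choices have been made for $1\leq k\leq l$, where $l\geq 0$. Let $\scrg_l$ consist of the identity and all compositions $a_{i+1}\circ\dots\circ a_l$, $0\leq i<l$, in which each $a_k$ belongs to $\scrk_k\cup\{f^k_{\zeta}\mid\zeta\in J_k\}$. This is a compact, and therefore equicontinuous, set of maps. Choose $\epsilon_l>0$, smaller than $\epsilon_{l-1}$ if $l\geq 1$, and then choose $\eta_{l+1}>0$ so that for all $a\in\scrg_l$ and $x,x'\in M$,
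\begin{align}
d(x,x')\leq 2\epsilon_l&\ \Longrightarrow\ d(a(x),a(x'))\leq 2^{-l},\label{firstchoice}\\
d(x,x')\leq\eta_{l+1}&\ \Longrightarrow\ d(a(x),a(x'))\leq 2^{-l-1}\epsilon_l.\label{secondchoice}
\end{align}

Identify $Q$ with $\prod_{k\geq 1}J_k$. Define the compactum
\[E=\Big\{(\zeta,x_0,x_1,\dots)\in Q\times\prod_{k\geq 0}M\ \Big|\ x_{k-1}=f^k_{\zeta_k}(x_k)\text{ for all }k\geq 1\Big\},\]
and let $p:E\to Q$ be the projection. The fiber $E_{\zeta}=p^{-1}(\zeta)$ is the inverse limit of copies of $M$ with bonding maps $f^k_{\zeta_k}$. Since the bonding maps are surjective, each coordinate projection $E_{\zeta}\to M$ is surjective.

\begin{lemma}\label{fiberlemma}
For every $\zeta\in Q$ and $K\geq 0$, there is a homeomorphism $\psi_K^{\zeta}:E_{\zeta}\to M$ such that $d(\psi_K^{\zeta}(\mathbf{x}),x_K)\leq\epsilon_K$ for all $\mathbf{x}=(x_0,x_1,\dots)\in E_{\zeta}$.
\end{lemma}

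\begin{proof}
Choose $h_k\in\scrk_k$ within $\eta_k$ of $f^k_{\zeta_k}$. For $l\geq K$, define
\[\psi_{K,l}(\mathbf{x})=h_{K+1}\circ\dots\circ h_l(x_l),\]
so that $\psi_{K,K}(\mathbf{x})=x_K$. Since $d(x_l,h_{l+1}(x_{l+1}))\leq\eta_{l+1}$, Condition \eqref{secondchoice} gives $d(\psi_{K,l},\psi_{K,l+1})\leq 2^{-l-1}\epsilon_l$. Hence, the maps $\psi_{K,l}$ converge uniformly as $l\to\infty$ to a map $\psi_K$ that is within $\epsilon_K$ of $\psi_{K,K}$. Each $\psi_{K,l}$ is surjective, so the image of $\psi_K$ is dense. By compactness, $\psi_K$ is surjective.

Suppose that $\psi_K(\mathbf{x})=\psi_K(\mathbf{x}')$. For $l\geq K$, we have $\psi_K=h_{K+1}\circ\dots\circ h_l\circ\psi_l$ and the maps $h_k$ are injective. Thus $\psi_l(\mathbf{x})=\psi_l(\mathbf{x}')$, which gives $d(x_l,x_l')\leq 2\epsilon_l$. By \eqref{firstchoice}, $d(x_i,x_i')\leq 2^{-l}$ for all $i\leq l$. Letting $l\to\infty$, we conclude that $\mathbf{x}=\mathbf{x}'$. Hence, $\psi_K^{\zeta}=\psi_K$ is a homeomorphism.
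\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{fiberlemma}, each fiber of $p$ is homeomorphic to $M$. To check complete regularity, give $E$ the sum of a metric on $Q$ and the metric $\sum_i2^{-i}d(x_i,x_i')$. Fix $\zeta\in Q$ and $K\geq 1$. For $\zeta'\in Q$, the homeomorphism
\[(\psi_K^{\zeta'})^{-1}\circ\psi_K^{\zeta}:E_{\zeta}\to E_{\zeta'}\]
sends each point $\mathbf{x}$ to a point $\mathbf{x}'$ with $d(x_K,x_K')\leq 2\epsilon_K$.

Take $\zeta'$ so close to $\zeta$ that their distance is less than $2^{-K}$ and, for each $i<K$, the compositions of bonding maps from level $K$ to level $i$ for $\zeta$ and for $\zeta'$ are within $2^{-K}$ of each other. By \eqref{firstchoice}, we have $d(x_i,x_i')\leq 2\cdot 2^{-K}$ for all $i\leq K$. The homeomorphism therefore moves each point less than $6\cdot 2^{-K}$. This proves (1). Proposition \ref{tameprop} now gives (2), and shows that $p$ is a Serre fibration and that $E$ is locally path connected.

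For (3), suppose that $p$ has a section over a non-empty open set $U$. Write $s_k:U\to M$ for its $k$-th coordinate. Choose $K$ and points $\zeta_1,\dots,\zeta_K$ such that $U$ contains $\{(\zeta_1,\dots,\zeta_K)\}\times\prod_{k>K}J_k$, and let
\[b=(\zeta_1,\dots,\zeta_K,o_{K+1},o_{K+2},\dots).\]
For $k>K$, let $j_k:J_k\to U$ be the embedding that varies the $k$-th coordinate of $b$. The sequence $\{j_k\}$ converges to $b$, and the union of its images is the shrinking wedge of the cubes $J_k$.

Over the image of $j_k$, the bonding maps $f^{K+1},\dots,f^{k-1}$ are all the identity. Hence,
\[f^k_{\xi}\big(s_k(j_k(\xi))\big)=s_K(j_k(\xi))\qquad\text{for all }\xi\in J_k.\]
Since $s_K$ is continuous, the sequence $\{s_K\circ j_k\}$ converges to $s_K(b)$. For large $k$, the map $s_k\circ j_k:J_k\to M$ and the point $s_K(b)$ violate Part (3) of Theorem \ref{cubetheorem}. This contradiction completes the proof.
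\end{proof}

\subsection{Examples and further consequences}

\begin{example}[Four-spheres]
For $M=S^4$, we obtain a Peano continuum $E$ and a Serre fibration $p:E\to Q$ by $4$-spheres that is nowhere locally trivial. It is not even a Hurewicz fibration, since a surjective Hurewicz fibration over a contractible space has a section. The proof shows that the restriction of $p$ to a shrinking wedge of cubes is already a counterexample to Shchepin's Conjecture, although $p$ is trivial over every finite subwedge.
\end{example}

\begin{example}[Five-balls]
For $M=D^5$, the assignment $\zeta\mapsto E_{\zeta}$ is a completely regular family of $5$-balls over $Q$ with no continuous selection on any non-empty open set. Pixley \cite{Pixley} showed that the dimension hypothesis in Michael's selection theorem \cite{Michael} cannot be removed. In the present example, the failure occurs with all values homeomorphic to a single finite dimensional cell.
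\end{example}

\begin{remark}[Approximation by homeomorphisms]
The families in Theorem \ref{cubetheorem} are pointwise within $\eta$ of homeomorphisms. However, they are not within $\epsilon$ of any continuous family of homeomorphisms $h_{\zeta}$, since $s(\zeta)=h_{\zeta}^{-1}(x)$ would violate Part (3). Thus, for $n\geq 4$, a parameterized version of the $\alpha$-approximation theorem \cite{CF} cannot have constants that are independent of the number of parameters. Our construction uses a torus of dimension $2^K-1$, where $K$ is roughly $8/\eta$. We do not know the optimal rate of growth.
\end{remark}

\end{document}
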